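\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\result}[2]{\medskip\noindent{\bf #1} {\sl #2}\medskip}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\begin{document}

\title{A Short Proof of the Superselection Theorem\\ for Intermediate Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A net satisfying duality and lying between an observable net and its canonical field net is fixed by a closed subgroup of the gauge group. Conti, Doplicher and Roberts showed that this subgroup accounts for all of its sectors, provided the observable net acts on a separable space and infinite statistics is excluded. We give short proofs of both statements under the same hypotheses. The main step is to compute one vector state in closed form, using Schur's lemma.
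\end{abstract}

\section{Introduction}

The charges of a quantum field theory can be read off from its local observables. An observable net $\fA$ is the fixed--point net of a canonical field net $\fF$ under a compact gauge group $G$, and the irreducible representations of $G$ label the sectors with finite statistics \cite{DR}. Suppose now that some of the fields are declared observable, giving a net $\fB$ between $\fA$ and $\fF$. One expects the gauge group to shrink to the subgroup $L$ fixing $\fB$, and no new charges to appear. Our aim is to prove this as directly as possible.

For finite $G$ and sectors with finite statistics, the question was settled independently by Conti and by M\"uger, see \cite{Mu1}, \cite{Mu2}. The general theorem is due to Conti, Doplicher and Roberts \cite[Theorem 4.7]{CDR}. It underlies the classification of subsystems in \cite{CC1}, \cite{CC2}, where it is quoted, and we know of no later proof.

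The proof in \cite{CDR} has four steps. The subgroup $L$ is found using a conditional expectation onto $\fB$ and a theorem of Tannaka type. A representation of $\fB$ is extended to $\fF$ by net cohomology. Its restriction to $\fA$ is analysed by a comparison of projections. Finally, normality is lifted from $\fA$ to $\fF$ by means of graded $C^*$--algebras, modules of finite rank and an extension theorem for representations along a partition of the identity.

Here the second and fourth steps are replaced by one formula, (\ref{key}) below, which expresses a vector state of the given representation through finitely many vectors in the Hilbert space of $\fF$. The third step reduces to the Schr\"oder--Bernstein theorem once the vacuum representation is added as a direct summand. The first becomes a weighted average over $G$. We use no result of \cite{CDR}. Apart from textbook material, we rely only on the basic properties of the canonical field net.

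In Section 2 we list these properties and determine the $\fA$--bimodule maps from $\fF$ to the operators on the vacuum sector.

In Section 3 we show that $\fB=\fF^L$. The idea of compressing charged fields by means of duality is taken from the proof of \cite[Theorem 4.1]{CDR}. For factors, Izumi, Longo and Popa \cite{ILP} obtain a Galois correspondence without anything playing the role of duality, a much deeper result.

In Section 4 we determine the sectors of $\fB$. The description of those which occur in the Hilbert space of $\fF$ goes back to \cite{DHR1}. Restricting to $\fA$ and passing to a cyclic subrepresentation, so as to use separability, is again an idea of \cite{CDR}. Our Lemma 4.2 does the work of their Theorem A.6. Its ingredients are familiar: Frobenius reciprocity, cf.\ \cite[\S3]{ILP}, and composition with a conditional expectation, as in the induction of representations \cite{Ri}.

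Two elementary lemmas, both variants of classical arguments, are placed in an appendix.

\section{Multiplets in Field Nets}

We begin by fixing the terminology. The letter $\cO$ stands for a double cone in Minkowski space of dimension at least three, and $\cO'$ for its spacelike complement. If $\fN$ is a net of von Neumann algebras, $\fN$ also denotes the $C^*$--algebra generated by all the $\fN(\cO)$, and $\fN(\cO')$ the one generated by the $\fN(\cO_1)$ with $\cO_1\subset\cO'$. Given a vacuum representation $\pi_0$, {\it duality} means that $\pi_0(\fN(\cO'))'=\pi_0(\fN(\cO))$ for all $\cO$. A representation satisfies the {\it selection criterion} if it is equivalent to $\pi_0$ on each $\fN(\cO')$. It is then locally normal, since every double cone is spacelike to another. A {\it sector} is an irreducible representation satisfying the criterion, taken up to equivalence.

Let $\fA$ be an observable net with irreducible vacuum representation $\pi_0$ on $\cH_0$. We assume duality until the proof of Theorem 4.4, where this is relaxed. We also assume {\it Property B}: if $\overline{\cO_1}\subset\cO$, every nonzero projection in $\fA(\cO_1)$ is the range projection of an isometry in $\fA(\cO)$. As usual, the local algebras are understood not to reduce to the scalars. Hence each $\fA(\cO)$ contains two isometries with orthogonal ranges.

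The canonical field net $\fF=\fF(\fA)$ and its gauge group $G$ have the following properties \cite{DR}.
\begin{description}
\item{a)} $\fF$ acts irreducibly on a Hilbert space $\cH$, and $G$ is a strongly compact group of unitaries on $\cH$ whose invariant vectors form $\cH_0$. The automorphisms $\alpha_g=\mathrm{Ad}\,g$ preserve $\fF(\cO)$. The fixed--point algebra is identified with $\fA(\cO)$ and acts on $\cH_0$ by $\pi_0$. Moreover $\fA'\cap\fF=\CC I$.
\item{b)} $\cH_0$ is cyclic and separating for each $\fF(\cO)$. There is a central element $k\in G$ with $k^2=I$ such that, at spacelike separation, fields odd under $\alpha_k$ anticommute and even fields commute with all fields.
\item{c)} For each $\cO$ and each irreducible unitary matrix representation $u$ of $G$, there is a {\it multiplet} $\psi_1,\dots,\psi_d\in\fF(\cO)$ for $u$, that is,
\[
\psi_i^*\psi_j=\delta_{ij}I,\qquad \sum_i\psi_i\psi_i^*=I,\qquad \alpha_g(\psi_j)=\sum_i\psi_i\,u_{ij}(g).
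\]
\item{d)} A multiplet induces an endomorphism $\rho(A)=\sum_i\psi_iA\psi_i^*$ of $\fA$, with $\psi_iA=\rho(A)\psi_i$. The assignment $u\mapsto\pi_0\circ\rho$ gives a bijection from the classes of irreducible representations of $G$ to the sectors of $\fA$ with finite statistics. The representation of $\fA$ on $\cH$ is a direct sum of these sectors.
\end{description}

We note two consequences. For a closed subgroup $K\subset G$, let $m_K(T)=\int_K gTg^{-1}\,dg$, and put $m=m_G$. The map $m_K$ is a normal conditional expectation of $B(\cH)$ onto the commutant $K'$ and takes $\fF(\cO)$ onto $\fF(\cO)^K$. As $\fF$ is irreducible, the fixed--point net therefore satisfies
\begin{equation}\label{comm}
(\fF^K)''=K'.
\end{equation}
Next, for $F\in\fF(\cO)$ and a multiplet in $\fF(\cO)$,
\[
m(F\psi_i^*)\psi_j=\int_G\overline{u_{ji}(g)}\,\alpha_g(F)\,dg .
\]
By the Peter--Weyl theorem, $F$ is a $\sigma$--weak limit of linear combinations of such integrals. Thus:
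\begin{description}
\item{e)} The products $A\psi$, with $A\in\fA(\cO)$ and $\psi$ a member of a multiplet in $\fF(\cO)$, span a $\sigma$--weakly dense subspace of $\fF(\cO)$.
\end{description}

\result{Lemma 2.1}{Let $\Phi:\fF\to B(\cH_0)$ be bounded, linear and $\sigma$--weakly continuous on each $\fF(\cO)$, and suppose that
\[
\Phi(A_1FA_2)=\pi_0(A_1)\Phi(F)\pi_0(A_2),\qquad A_1,A_2\in\fA,\ F\in\fF.
\]
Then $\Phi$ is a scalar multiple of the compression of $\fF$ to $\cH_0$.}

\prf Since $\pi_0$ is irreducible, $\Phi(I)$ is a scalar. The compression itself satisfies the hypotheses, so after subtracting a multiple of it we may assume $\Phi(I)=0$. Then $\Phi$ vanishes on $\fA$. If $\psi$ belongs to a multiplet for a nontrivial $u$, then $\Phi(\psi)$ intertwines the inequivalent irreducible representations $\pi_0$ and $\pi_0\circ\rho$, so $\Phi(\psi)=0$. Hence $\Phi=0$ by e).\eop

\section{Symmetries of Intermediate Nets}

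Let $\fB$ be a net of von Neumann algebras with $\fA(\cO)\subset\fB(\cO)\subset\fF(\cO)$. Its vacuum Hilbert space $\cH_\fB$ is the closed span of $\fB\cH_0$, and we write $E$ for the projection onto it. We suppose that $\fB$ satisfies duality on $\cH_\fB$. This will be used in the following form:
\begin{description}
\item{(D)} If $T\in B(\cH)$ commutes with $\fB(\cO')$, then $ETE=BE$ for some $B\in\fB(\cO)$.
\end{description}
Let $L$ be the closed subgroup of those $g\in G$ which act trivially on $\cH_\fB$. Since $\alpha_g(B)\xi=gB\xi$ for $\xi\in\cH_0$, and $\cH_0$ is separating, $L$ consists precisely of the $g$ for which $\alpha_g$ fixes $\fB$ pointwise. We shall show that $\fB=\fF^L$.

First we check that $\fB$ is a Bose net, i.e.\ that $k\in L$. Being central, $k$ lies in $G'=\fA''$ and so commutes with $E$. Hence the odd part $X$ of an element of $\fB(\cO)$ commutes with $E$. By b), $kX$ commutes with $\fF(\cO')$, so (D) gives $kXE=BE$ with $B\in\fB(\cO)$. Evaluating on $\cH_0$, we find $B=-X$. Thus $X$ maps $\cH_\fB$ into the odd vectors, and the same holds for $X^*$. For $\xi\in\cH_0$, the vector $X^*X\xi$ is then both odd and even, whence $X=0$. In particular, $\fF(\cO)$ commutes with $\fB(\cO')$.

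Now fix $\cO$, and let $\psi$ be a member of a multiplet $(\psi_i)$ in $\fF(\cO)$ inducing $\rho$. By (D), there is $\kappa\in\fB(\cO)$ with $\kappa E=E\psi E$. For a local $A\in\fA$, the local field $\kappa A-\rho(A)\kappa$ vanishes on $\cH_0$ and is therefore zero. So each $\psi_i^*\kappa$ lies in $\fA'\cap\fF=\CC I$, and $\kappa=\sum_i\psi_i(\psi_i^*\kappa)$ belongs to the $G$--invariant Hilbert space spanned by the $\psi_i$.

By b) and e), the vectors $A\psi\xi$ with $A\in\fA(\cO)$, $\xi\in\cH_0$ and $\psi$ as above are total in $\cH$. Their projections $A\kappa\xi$ are then total in $\cH_\fB$. Consequently, each $h\in G\setminus L$ moves one of the $\kappa$, which we may normalize to be an isometry. As $\alpha_h(\kappa)$ and $\kappa$ are distinct unit vectors of a Hilbert space, the scalar function
\begin{equation}\label{peak}
f(g)=\tfrac12\bigl(1+\alpha_g(\kappa)^*\kappa\bigr)\quad\text{satisfies}\quad |f(h)|<1=f(e)=\|f\|_\infty .
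\end{equation}

Let $\cC$ be the set of all functions $f:G\to\CC$ which can be written as finite sums
\[
f(g)I=\sum_i\alpha_g(F_i)B_i,\qquad F_i\in\fF(\cO),\ B_i\in\fB(\cO).
\]
These functions are continuous, and they include $1$ and the functions (\ref{peak}). The set $\cC$ is closed under products, as one sees by inserting one scalar between $\alpha_g(F_i)$ and $B_i$ in the expression for the other. For $f\in\cC$ and $X\in\fF(\cO)$, we have
\[
\int_G\overline{f(g)}\,\alpha_g(X)f(g)\,dg=\sum_{i,j}B_i^*\,m(F_i^*XF_j)\,B_j\in\fB(\cO).
\]
Take $X\in\fF(\cO)^L$ and a normal functional $\omega$ annihilating $\fB(\cO)$. The continuous function $p(g)=\omega(\alpha_g(X))$ is constant on $L$, and $\int|f|^2p\,dg=0$ for every $f\in\cC$. By Lemma A.1, $\omega(X)=p(e)=0$. Hence $X\in\fB(\cO)$ by the Hahn--Banach theorem, and we have recovered \cite[Theorem 4.1]{CDR}.

\result{Theorem 3.1}{An intermediate net $\fB$ satisfying duality is given by $\fB(\cO)=\fF(\cO)^L$, where $L\subset G$ is the closed subgroup fixing $\fB$ pointwise. This subgroup contains $k$.}

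Since $\int_L lF\xi\,dl=m_L(F)\xi$ for $F\in\fF$ and $\xi\in\cH_0$, it follows that $\cH_\fB$ is the space of all $L$--invariant vectors.

\section{Representations of Intermediate Nets}

We keep $\fB$ and $L$ as in Section 3 and start with the sectors that are visibly present. For an irreducible unitary representation $\lambda$ of $L$ on $\CC^n$, let $\pi_\lambda$ be the representation $B\mapsto B\otimes I$ of $\fB$ on the vectors of $\cH\otimes\CC^n$ invariant under all $l\otimes\lambda(l)$.

\result{Lemma 4.1}{Each $\pi_\lambda$ is a sector of $\fB$ with statistical dimension $n$, and inequivalent $\lambda$ give inequivalent sectors. The representation of $\fB$ on $\cH$ is a direct sum of copies of the $\pi_\lambda$.}

\prf The space of $\pi_\lambda$ is the multiplicity space of $\bar\lambda$ in $\cH$, and $\fB''=L'$ by (\ref{comm}). So the nonzero $\pi_\lambda$ are irreducible and mutually inequivalent, and $\cH$ decomposes as stated.

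Given $\lambda$ and $\cO$, choose an irreducible matrix representation $u$ of $G$ whose restriction to $L$ has $\lambda$ as its first diagonal block. Let $(\psi_i)$ and $(\bar\psi_i)$ be multiplets in $\fF(\cO)$ for $u$ and its complex conjugate $\bar u$. The projection $P=\sum_{i\le n}\psi_i\psi_i^*$ and the isometry $S=n^{-1/2}\sum_{i\le n}\psi_i\bar\psi_i$ are $L$--invariant, hence lie in $\fB(\cO)$, and $PS=S$. Thus $I\precsim P\le I$, and by the Schr\"oder--Bernstein theorem $P=WW^*$ for an isometry $W\in\fB(\cO)$. The operators $\varphi_i=W^*\psi_i$, $i\le n$, satisfy the relations in c) with $L,\lambda$ in place of $G,u$.

The unitary $\xi\otimes e_i\mapsto\varphi_i\xi$ from $\cH\otimes\CC^n$ to $\cH$ carries $l\otimes\lambda(l)$ to $l$. It therefore carries $\pi_\lambda$ to the representation $\sigma(B)=\sum_i\varphi_iB\varphi_i^*$ on $\cH_\fB$. The endomorphism $\sigma$ acts trivially on $\fB(\cO')$ and $\cO$ was arbitrary, so $\pi_\lambda$ is nonzero and satisfies the selection criterion.

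To find the statistics \cite{DHR2}, choose $(\varphi_i')$ in the same way in a spacelike separated double cone. Then $U=\sum_i\varphi_i'\varphi_i^*\in\fB$ transports $\sigma$ there, and by b) the statistics operator is
\[
U^*\sigma(U)=\pm\sum_{i,j}\varphi_i\varphi_j\varphi_i^*\varphi_j^*,
\]
the sign being $\lambda(k)$. The left inverse $B\mapsto n^{-1}\sum_i\varphi_i^*B\varphi_i$ of $\sigma$ takes the value $\pm1/n$ on it.\eop

The next lemma is the central step. It requires neither separability nor any assumption on infinite statistics.

\result{Lemma 4.2}{Let $\pi$ be a locally normal representation of $\fB$ whose restriction to $\fA$ contains a sector with finite statistics. Then $\pi$ contains some $\pi_\lambda$.}

\prf By d), there are multiplets $(\psi_i)$, $(\bar\psi_i)$ for some $u$, $\bar u$, inducing $\rho$, $\bar\rho$, and an isometry $W:\cH_0\to\cH_\pi$ with $\pi(A)W=W\pi_0(\bar\rho(A))$ for $A\in\fA$. The isometry $R=d^{-1/2}\sum_i\bar\psi_i\psi_i$ is $G$--invariant, so lies in $\fA$, and $\bar\rho\rho(A)R=RA$. Hence $V=W\pi_0(R)$ is an isometry with
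\[
\pi(\rho(A))V=V\pi_0(A),\qquad A\in\fA .
\]
Define
\[
\Phi_{ij}(F)=V^*\pi\bigl(m_L(\psi_iF\psi_j^*)\bigr)V,\qquad F\in\fF .
\]
These maps are bounded and $\sigma$--weakly continuous on each $\fF(\cO)$. They are $\fA$--bimodule maps, because
\[
m_L(\psi_iA_1FA_2\psi_j^*)=\rho(A_1)\,m_L(\psi_iF\psi_j^*)\,\rho(A_2).
\]
By Lemma 2.1, $\Phi_{ij}$ is a scalar $c_{ij}$ times the compression to $\cH_0$. Every $B\in\fB$ satisfies
\[
B=m_L(B)=\sum_{i,j}m_L\bigl(\psi_i(\psi_i^*B\psi_j)\psi_j^*\bigr),
\]
so $V^*\pi(B)V=\sum_{i,j}\Phi_{ij}(\psi_i^*B\psi_j)$. For a unit vector $\Omega\in\cH_0$, this gives
\begin{equation}\label{key}
(V\Omega,\pi(B)V\Omega)=\sum_{i,j=1}^d c_{ij}\,(\psi_i\Omega,B\psi_j\Omega),\qquad B\in\fB .
\end{equation}
If $\pi$ were disjoint from the representation on $\cH$, then $I\oplus0$ would be a weak limit of operators $\pi(B)\oplus B$, and (\ref{key}) would give $1=0$. So it is not disjoint, and by Lemma 4.1 it contains some $\pi_\lambda$.\eop

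The hypotheses of the theorem serve only to make Lemma 4.2 applicable.

\result{Lemma 4.3}{Suppose that $\cH_0$ is separable and that the representations of $\fA$ satisfying the selection criterion are direct sums of sectors with finite statistics. If a representation $\pi$ of $\fB$ satisfies the selection criterion, every nonzero subrepresentation of $\pi|_\fA$ contains a sector with finite statistics.}

\prf It is enough to treat a nonzero cyclic subrepresentation $\pi_1$. Its Hilbert space is separable, since $\pi_1$ is locally normal and $\fA$ is generated by an increasing sequence of local algebras with separable preduals.

On $\fA(\cO')$, the representation $\pi$ is equivalent to the one on $\cH_\fB\subset\cH$. By d), it is therefore contained there in a multiple of $\pi_0$, and so is $\pi_1$. The commutant of $\pi_0(\fA(\cO'))$ contains two isometries with orthogonal ranges. Hence $\pi_0\oplus\pi_1\cong\pi_0$ on $\fA(\cO')$, by Lemma A.2. Thus $\pi_0\oplus\pi_1$ satisfies the selection criterion and is a direct sum of sectors with finite statistics. One of these has a nonzero projection onto the space of $\pi_1$, and so is contained in $\pi_1$.\eop

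In \cite{CDR}, Property B is imposed on the dual net $\fA^d(\cO)=\fA(\cO')'$, the commutant being taken on $\cH_0$. This allows $\fA$ to satisfy only {\it essential duality}, i.e.\ $\fA^d$ is local and satisfies duality. In that case $\fF(\fA)$ means $\fF(\fA^d)$, and the sectors of $\fA$ with finite statistics are the restrictions of those of $\fA^d$, cf.\ \cite{Ro}. We state the theorem in this generality.

\result{Theorem 4.4}{Let the observable net $\fA$ satisfy duality or essential duality on a separable Hilbert space, and let $\fA^d$ have Property B. Assume that the representations of $\fA$ satisfying the selection criterion are direct sums of sectors with finite statistics. Let $\fA\subset\fB\subset\fF(\fA)$, where $\fB$ satisfies duality. Then $\fB=\fF(\fA)^L$ for a closed subgroup $L$ of the gauge group, and $\lambda\mapsto\pi_\lambda$ is a bijection from the classes of irreducible representations of $L$ onto the sectors of $\fB$. All these sectors have finite statistics, and any representation of $\fB$ satisfying the selection criterion is a direct sum of them.}

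\prf Suppose first that $\fA$ satisfies duality, and let $\pi$ satisfy the selection criterion for $\fB$. Take a maximal orthogonal family of subrepresentations of $\pi$, each equivalent to some $\pi_\lambda$. The subrepresentation on the orthogonal complement is locally normal. If it were nonzero, Lemmas 4.3 and 4.2 would produce a further $\pi_\lambda$ inside it. So $\pi$ is a direct sum of copies of the $\pi_\lambda$. Theorem 3.1 and Lemma 4.1 give the remaining assertions.

In the general case, we show that $\fA$ may be replaced by $\fA^d$. Let $\tau_1,\tau_2$ satisfy the selection criterion for $\fA^d$, and let $T$ intertwine their restrictions to $\fA$. Given $\cO$, choose $\cO_1\subset\cO'$ and realize both representations on $\cH_0$, acting identically on $\fA^d(\cO_1')\supset\fA^d(\cO)$. Then $T\in\fA(\cO_1')'=\fA^d(\cO_1)$, so $T$ commutes with $\fA^d(\cO)$. Hence $T$ intertwines $\tau_1$ and $\tau_2$.

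It follows that the hypothesis on direct sums passes from $\fA$ to $\fA^d$. It also follows, by d), that $\fA$ and $\fA^d$ have the same commutant on $\cH$. An element of $\fA^d(\cO)$ therefore commutes with $E$, and by b) it commutes with $\fB(\cO')$. By (D), it agrees on $\cH_\fB$ with an element of $\fB(\cO)$, and the two are equal because $\cH_0$ is separating. Thus $\fA^d\subset\fB$, and the first case applies.\eop

The net $\fF$ with the group $L$ is now a field system for $\fB$ with normal commutation relations, and its Hilbert space contains every sector of $\fB$. These are the properties defining the canonical field net \cite[\S3]{DR}, so we also obtain \cite[Corollary 4.8]{CDR}.

\result{Corollary 4.5}{In the situation of Theorem 4.4, $\fF(\fA)$ is the canonical field net of $\fB$, with gauge group $L$.}

\section{Appendix}

The two facts proved here make no reference to nets. The first is the usual concentration of high powers of a function near its maximum. The second is an absorption property of representations with infinite multiplicity.

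\result{Lemma A.1}{Let $L$ be a closed subgroup of a compact group $G$, and let $\cC\subset C(G)$ contain $1$ and be closed under products. Suppose that for each $h\notin L$ there is $f\in\cC$ with $|f(h)|<1=f(e)=\|f\|_\infty$. If $p\in C(G)$ is constant on $L$ and $\int|f|^2p\,dg=0$ for all $f\in\cC$, then $p(e)=0$.}

\prf For $\varepsilon>0$, the compact set $C=\{g:|p(g)-p(e)|\ge\varepsilon\}$ does not meet $L$. Cover it by finitely many sets $\{|f|<1\}$, with $f$ as in the hypothesis, and multiply these functions. This gives $f\in\cC$ with $f(e)=\|f\|_\infty=1$ and $|f|\le r$ on $C$, for some $0<r<1$. Fix $s$ with $r<s<1$. The open set $\{|f|>s\}$ contains $e$ and so has Haar measure $c>0$. The probability measure $\mu_n$ proportional to $|f|^{2n}dg$ therefore satisfies $\mu_n(C)\le c^{-1}(r/s)^{2n}$. Since $\int p\,d\mu_n=0$,
\[
|p(e)|\le\varepsilon+2\|p\|_\infty\,\mu_n(C).
\]
Let $n\to\infty$ and then $\varepsilon\to0$.\eop

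\result{Lemma A.2}{Let $\tau$ be a representation of a $C^*$--algebra whose commutant contains isometries $V_1,V_2$ with orthogonal ranges. If $\tau_1$ acts on a separable space and is contained in a multiple of $\tau$, then $\tau\oplus\tau_1\cong\tau$.}

\prf Write $\le$ for containment up to equivalence. A vector in a direct sum has only countably many nonzero components, so $\tau_1\le\aleph_0\tau$. The isometries $V_2^nV_1$, $n\ge0$, have mutually orthogonal ranges, so $\aleph_0\tau\le\tau$. Hence $\tau\le\tau\oplus\tau_1\le\aleph_0\tau\le\tau$, and the Schr\"oder--Bernstein theorem for representations \cite[\S5.1]{Di} applies.\eop

\end{document}
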